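\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}
\title[Smoothing along an abelian surface]
{Sharp bounds for Calabi--Yau 3-folds obtained by smoothing along an abelian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a Calabi--Yau 3-fold degenerates to two components glued along an
anticanonical divisor, that divisor is a $K3$ surface or an abelian surface.
The theorem of Kawamata and Namikawa excludes the second case. We describe all
projective degenerations of this kind and prove that the generic fiber
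satisfies $h^{1,1}\le 19$ and $h^{1,1}\le h^{1,2}\le 272$. These bounds are
sharp. We also construct a simply-connected Calabi--Yau 3-fold with Picard
number one and degree $2484$.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

By a \emph{Calabi--Yau 3-fold} we mean a smooth complex projective 3-fold $X$
with $K_X\sim 0$ and $h^1(\OO_X)=h^2(\OO_X)=0$. The largest supply of examples
is given by hypersurfaces in toric varieties, and the range of their Hodge
numbers is known exactly (\cite{KS}). Another source is the smoothing of normal
crossing varieties. A \emph{two-component degeneration} of $X$ is a projective
semistable family over a disk, with smooth total space and generic fiber $X$,
whose central fiber $X_0=Y_1\cup Y_2$ has two smooth components and trivial
dualizing sheaf. The surface $D=Y_1\cap Y_2$ is then $K3$ or abelian.

Y.~Kawamata and Y.~Namikawa proved a smoothing theorem under hypotheses which
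force $D$ to be a $K3$ surface (\cite{KN}). N.-H.~Lee showed how to calculate
the Picard group and the Chern classes of the smoothing, and applied this to
Picard number one (\cite{Le1}). The basic question is which projective
Calabi--Yau 3-folds the method can produce. As is stressed in \cite[\S5]{Le2},
the difficulty is to have d-semistability and projectivity at once. Indeed, by
twisting the gluing, K.~Hashimoto and T.~Sano obtained non-K\"ahler smoothings
with unbounded Betti numbers (\cite{HS}). K.~Xu has announced that the Hodge
numbers of all Calabi--Yau 3-folds are bounded by some absolute constant
(\cite{Xu}); we do not use this.

We find the exact bounds when $D$ is abelian. No assumption is made on the
components or on the gluing.

\begin{theorem}\label{main}
Suppose that a Calabi--Yau 3-fold $X$ has a two-component degeneration in which
$D$ is an abelian surface. Then
\[
h^{1,1}(X)\le 19,\qquad h^{1,2}(X)\le 272,\qquad -540\le e(X)\le 0,
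\]
where $e$ is the topological Euler number. All four bounds are attained.
\end{theorem}

The proof rests on a description of the degenerations
(Theorems \ref{structure} and \ref{construct}):

\smallskip\noindent
\emph{Each $Y_i$ is a del Pezzo fibration or a conic bundle, blown up along
curves of $D$. A polarization of $X_0$ gives a polygonal path in the nef cone
of $D$ which joins the two fibrations and bends by these curves. Conversely,
every such path which is nondegenerate gives a Calabi--Yau 3-fold.}

\smallskip\noindent
A triangle inequality along this path (Lemma \ref{key}) controls all the
twisted gluings at once. Some of them are projective, and they give new
examples.

\begin{theorem}\label{one}
There is a simply-connected Calabi--Yau 3-fold $X$ with $\Pic(X)=\Z H$ and
\[
H^3=2484,\qquad H\cdot c_2(X)=204,\qquad h^{1,2}(X)=2.
\]
\end{theorem}

For comparison, no degree in the table of 68 topological types with Picard
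number one in \cite{BK} exceeds $648$. The untwisted gluings are close
relatives of Schoen's fiber products (\cite{Sc}) and of the joins studied by
D.~Inoue (\cite{In}). Our path is an algebraic counterpart of the piecewise
linear variation of a reduced symplectic class (\cite{DH}).

We do not obtain sharp bounds when $D$ is a $K3$ surface, and we do not settle
whether all Calabi--Yau 3-folds have finitely many topological types.

Section \ref{quick} exhibits the extremal cases. Sections \ref{caps} and
\ref{paths} describe the degenerations. The two theorems are proved in Sections
\ref{bounds} and \ref{picard}.

\section{Two quick examples}\label{quick}

We use Theorem \ref{construct} to see that Theorem \ref{main} cannot be
improved. Let $E_1,E_2$ be smooth plane cubics and $D=E_1\times E_2$. Let
$F_1=E_1\times\{\mathrm{pt}\}$ and $F_2=\{\mathrm{pt}\}\times E_2$.

The surface $D$ is anticanonical in $V_1=\PP^2\times E_2$ and in
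$V_2=E_1\times\PP^2$, with normal classes $9F_2$ and $9F_1$. Blow up $V_1$
along nine translates of $F_1$ and then along nine translates of $F_2$, whose
sum is linearly equivalent to the sum of the two normal bundles. The successive
normal classes $N_0=9F_2,\dots,N_{18}=-9F_1$ add up to $126(F_2-F_1)$. So they
form a path from $126F_1$ to $126F_2$ through ample classes. By \eqref{hodge},
the smoothing has $(h^{1,1},h^{1,2})=(19,19)$.

Next keep $V_2$, and put $M=\OO_{E_2}(3)$. Take for $V_1$ the family over $E_2$
of the sextics
\[
y^2=x^3+x\sum_{i=0}^4a_iu^{4-i}z^i+\sum_{i=0}^6b_iu^{6-i}z^i
\]
in $\PP(1,1,2,3)$. Here $z$ takes values in $M^{-1}$, the constants $a_0,b_0$
define $E_1$, and the other $a_i,b_i\in H^0(M^i)$ are general. Then $V_1$ is
smooth by Bertini's theorem, and $D=\{z=0\}$ is anticanonical with normal class
$F_2-9F_1$. Blow up the curve $\{z=u=0\}$, of class $F_2$. The path
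\[
18F_1,\qquad 9F_1+F_2,\qquad F_2
\]
gives a Calabi--Yau 3-fold. It has $e=e(V_1)=-540$ by \eqref{chern}. It has
$h^{1,1}\ge2$ by \eqref{lee}, because here $k\le\rho(V_1)$. The upper bounds of
Theorem \ref{main} now force $(h^{1,1},h^{1,2})=(2,272)$.

\section{Notations and preliminaries}

We write $\rho$ for the Picard number, $\sim$ for linear equivalence and
$\equiv$ for numerical equivalence. An abelian surface has no rational curves,
and every effective divisor on it is nef. A primitive nef class of square zero
on it is the class of an elliptic curve. Two nef classes with product zero are
proportional.

\begin{theorem}[\cite{CLM,FFR,FP}]\label{smoothing}
Let $X_0=Y_1\cup_DY_2$ be a projective normal crossing of two smooth 3-folds
such that $\omega_{X_0}\simeq\OO_{X_0}$,
$N_{D/Y_1}\otimes N_{D/Y_2}\simeq\OO_D$ and
$H^1(\OO_{X_0})=H^2(\OO_{X_0})=0$. Then $X_0$ is the central fiber of a
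two-component degeneration of a Calabi--Yau 3-fold.
\end{theorem}

What the cited papers prove is that the logarithmic deformations of $X_0$ are
unobstructed, with no condition on $H^1(\OO_{Y_i})$. The resulting formal
semistable smoothing is projective since $H^2(\OO_{X_0})=0$, and so it can be
algebraized.

\begin{defi}
An \emph{abelian pair} $(Y,D)$ is a smooth projective 3-fold $Y$ with
$h^2(\OO_Y)=0$, together with an abelian surface $D\in|{-}K_Y|$.
\end{defi}

For such a pair, Serre duality gives $2\chi(\OO_Y)=\chi(\OO_D)=0$ and
$h^3(\OO_Y)=0$. Hence $h^1(\OO_Y)=1$. Moreover $H^1(\OO_Y)\to H^1(\OO_D)$ is
injective, since $H^1(K_Y)=0$. So $D$ maps onto the elliptic curve $\Alb(Y)$.
We denote by $F\subset D$ a connected component of a fiber of this map.

\begin{lem}\label{basic}
In a two-component degeneration, $D$ is a $K3$ surface or an abelian surface.
In the second case the $(Y_i,D)$ are abelian pairs with $F_1\cdot F_2>0$, and
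\begin{equation}\label{lee}
h^{1,1}(X)=\rho(Y_1)+\rho(Y_2)-k-1,\qquad e(X)=e(Y_1)+e(Y_2),
\end{equation}
where $k$ is the rank of $H^2(Y_1,\Q)\oplus H^2(Y_2,\Q)\to H^2(D,\Q)$.
Conversely, a union $X_0$ of two abelian pairs with $F_1\cdot F_2>0$ has
$H^1(\OO_{X_0})=H^2(\OO_{X_0})=0$.
\end{lem}
\begin{proof}
We have $h^i(\OO_{X_0})=h^i(\OO_X)$ by \cite{St}. Consider the cohomology of
\[
0\to\OO_{X_0}\to\OO_{Y_1}\oplus\OO_{Y_2}\to\OO_D\to0.
\]
It shows that $D$ is connected, and $K_D\sim0$ by adjunction. Since
$H^3(\OO_{Y_i})=0$, the map $H^2(\OO_D)\to H^3(\OO_{X_0})$ is bijective. Hence
$H^2(\OO_{Y_i})=0$. Also
\[
H^1(\OO_{Y_1})\oplus H^1(\OO_{Y_2})\to H^1(\OO_D)
\]
is bijective, which for abelian $D$ means $F_1\cdot F_2>0$. The same sequence
gives the converse.

Now the Mayer--Vietoris sequence gives $b_2(X_0)=\rho(Y_1)+\rho(Y_2)-k$. The
Clemens--Schmid sequence gives $b_2(X)=b_2(X_0)-1$ (\cite[Theorem 3.3]{Le1}).
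Finally $e(X)=e(Y_1)+e(Y_2)-2e(D)$ and $e(D)=0$.
\end{proof}

\section{3-folds with an abelian anticanonical surface}\label{caps}

We use Mori's classification of the extremal contractions of smooth 3-folds
(\cite[Theorems 3.3 and 3.5]{Mo}).

\begin{lem}\label{blowdown}
Let $(Y,D)$ be an abelian pair and $f:Y\to Y'$ the birational contraction of a
$K_Y$-negative extremal ray. Then $f$ embeds $D$, the pair $(Y',D)$ is abelian,
and $f$ is the blow-up of a smooth curve $C\subset D$. In particular
$N_{D/Y}=N_{D/Y'}(-C)$.
\end{lem}
\begin{proof}
The exceptional divisor is uniruled, so it is not $D$. It meets $D$, because
$D$ is positive on the ray. If it were contracted to a point, $D$ would contain
a curve with negative self-intersection. Hence $f$ is the blow-up of a smooth
curve $C$ in a smooth 3-fold, and $f(D)$ is an anticanonical divisor with
multiplicity one at the generic point of $C$. As $D$ contains no fiber of $f$,
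the surface $f(D)$ is smooth along $C$. So it is isomorphic to $D$.
\end{proof}

\begin{defi}
A \emph{cap} is an abelian pair $(V,D)$ with a $K_V$-negative extremal
contraction $\pi$ of fiber type. We put $A=N_{D/V}$.
\end{defi}

Since $h^1(\OO_V)=1$, a cap is not Fano. So $\pi$ is either a del Pezzo
fibration of degree $d\in\{1,\dots,6,8,9\}$ over an elliptic curve, with
integral fibers, or a conic bundle over a smooth surface. We shall use the
following constants:
\[
\begin{array}{c|cccccccc}
d&1&2&3&4&5&6&8&9\\ \hline
\kappa(d)&30&18&12&8&10&12&2&0
\end{array}
\]
The first four are the Coxeter numbers which appear for del Pezzo fibrations in
\cite{FMW}. The entries for $d=5,6$ are not optimal, but they suffice.

\begin{lem}\label{cap}
For every cap we have $e(V)\le0$. There are nef rational classes $G,\Gamma$ on
$D$ and an integer $d$ such that $B=A+\Gamma$ satisfies
\[
G^2=0,\qquad G\cdot F=1,\qquad B\cdot G=0,\qquad B\cdot F=d.
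\]
Both $F$ and $G$ come from $\Pic(V)_\Q$. Every nef class on the base of $\pi$
pulls back to a non-negative combination of $F$ and $G$. Furthermore:
\begin{enumerate}
\item If $\pi$ is a del Pezzo fibration, then $d$ is its degree, $\rho(V)=2$,
$B\equiv dG$ and $\Gamma=jF$ with $j=-A^2/2d\ge0$. We have
$-e(V)/2\le\kappa(d)j$.
\item If $\pi$ is a conic bundle, then $d\in\{0,8\}$, $\rho(V)=3$ and $4G$ is
integral. We have $-e(V)/2\le\Gamma^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Note that $e(V)=2\rho(V)-2-b_3(V)$.

(1) Let $E$ be the base. Each fiber meets $D$ in an ample, hence connected,
curve, which is a translate of $F$. If $A^2>0$, then $A$ is ample, $-K_V$ is
nef and big, and $h^1(\OO_V)=0$. So $j\ge0$. The class $G=(A+jF)/d$ has square
zero and $G\cdot F=1$, so it is nef. Hard Lefschetz gives $b_3\ge b_1=2$, that
is, $e(V)\le0$. It remains to estimate $e(V)$ from below.

For $d=9$ we have a $\PP^2$-bundle and $e(V)=0$. For $d=8$, $V$ is a divisor of
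class $2\eta+bf$ in a $\PP^3$-bundle. Here $f$ is a fiber, and the rational
tautological class $\eta$ is normalized by $\eta^4=0$. From
$c(V)=(1+\eta)^4/(1+2\eta+bf)$ we get $A^2=-16b$ and $e(V)=-4b=-4j$.

Let $d\le6$. An \'etale base change multiplies $e(V)$ and $j$ by its degree,
and we shall not use $\rho(V)=2$ again. After base change to an elliptic curve
of $D$ proportional to $G$, we may assume
\[
D=F\times E,\qquad A=A_F\boxtimes M^{-1},\qquad \deg A_F=d,\qquad \deg M=j.
\]

Suppose that $d\le4$, and put $\xi=D+\pi^*M$. Then $\xi^2\cdot D=0$ and
$\xi^3=dj$. By relative Kodaira vanishing, the algebra
$\bigoplus_m\pi_*\OO(m\xi)$ reduces modulo the equation of $D$ to the constant
algebra $\bigoplus_mH^0(A_F^m)\otimes\OO_E$. The latter is a complete
intersection. For $d=1,2,3,4$, its generators and relations have degrees
\[
(\mu_i;\nu_i)=(1,2,3;6),\quad(1,1,2;4),\quad(1,1,1;3),\quad(1,1,1,1;2,2).
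\]
So $V$ is a complete intersection in the smooth locus of a bundle of weighted
projective spaces. Up to extensions, the equations and all the variables except
the equation of $D$ take values in trivial bundles on $E$. Therefore
\begin{equation}\label{chern}
c(V)=(1+D)\frac{\prod(1+\mu_i\xi)}{\prod(1+\nu_i\xi)},\qquad
e(V)=\frac{dj}{3}\Bigl(\sum\mu_i^3-\sum\nu_i^3\Bigr)=-2\kappa(d)j.
\end{equation}

Suppose that $d=5$ or $6$. We claim that $H^2(\Omega_V^1(D))=0$. A smooth fiber
$S$ has $H^1(\Omega^1_S(-K_S))=0$ by Bott vanishing (\cite{To}). So
$R^1\pi_*\Omega_V^1(D)$ has finite support. For an arbitrary fiber $S$, the
space $H^2(S,\Omega^1_V(D)|_S)$ is dual to $H^0(S,T_V(-2D)|_S)$. On the curve
$S\cap D$, the bundle $T_V$ is an extension of $\OO(D)$ by a trivial bundle.
Hence $T_V(-mD)$ has no sections there for $m\ge2$. A section of $T_V(-2D)|_S$
thus vanishes to infinite order along $S\cap D$, and is zero. So
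$R^2\pi_*\Omega^1_V(D)=0$ and the claim follows.

By duality $H^1(T_V(-2D))=0$. Since $\Omega_V^2=T_V(-D)$, we obtain
\[
-e(V)/2\le h^{2,1}(V)\le h^1(T_V|_D\otimes A^{-1})
\le2h^1(A^{-1})+2\le2d(j+1)+2.
\]
Apply this to \'etale base changes of degree tending to infinity. We conclude
that $-e(V)/2\le2dj$.

(2) Let $S$ be the base and $\Delta$ the discriminant. As $D$ has no rational
curves, $\varphi=\pi|_D$ is a finite double cover. Let $\iota$ be its
involution. Since $h^1(\OO_S)=1$, the linear part of $\iota$ has eigenvalues
$-1$ and $1$. The corresponding elliptic curves are $F$ and another curve $F'$.
Taken through the origin, they meet only in $2$-torsion points, so $F\cdot F'$
divides $4$. They span $H^2(D,\Q)^\iota=H^2(S,\Q)$. Hence $\rho(V)=3$ and
$e(S)=0$.

The fixed locus $R\sim-\varphi^*K_S$ is a union of translates of $F'$. Either
it is empty, or $\iota$ preserves each translate of $F$ and $R\cdot F=4$. Put
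$G=F'/(F\cdot F')$ and $\Gamma=\frac12\varphi^*\Delta$.

Recall from \cite[\S6]{MM} that $\pi_*(K_V^2)\equiv-4K_S-\Delta$, that $\Delta$
is nodal, and that the double lines lie exactly over its nodes. The first fact
says that $B+\iota^*B\equiv4R$. So $B\cdot G=0$ and $B\cdot F\in\{0,8\}$. The
other two give
\[
-e(V)=\Delta\cdot(\Delta+K_S)=2\Gamma^2-\Gamma\cdot R\le2\Gamma^2.
\]
Finally $H^3(V)$ contains $\pi^*H^3(S)\oplus D\cdot\pi^*H^1(S)$ by the
projection formula. So $b_3\ge4$ and $e(V)\le0$.
\end{proof}

\section{Construction of the degenerations}\label{paths}

\begin{defi}
A \emph{chain} consists of two caps $(V_1,D)$, $(V_2,D)$ with $F_1\cdot F_2>0$,
and smooth connected curves $C_1,\dots,C_s\subset D$ with
\[
C_1+\dots+C_s\sim A_1+A_2.
\]
Put $N_i=A_1-C_1-\dots-C_i$, so that $N_0=A_1$ and $N_s=-A_2$.

A \emph{path} for the chain is a continuous map $\omega$ from an interval
$[0,T]$ to the nef cone of $D$, with a rational subdivision
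$0=t_0\le\dots\le t_{s+1}=T$, such that:
\begin{enumerate}
\item $\omega$ has derivative $N_i$ on $(t_i,t_{i+1})$;
\item $\omega(0)$ and $\omega(T)$ are pulled back from nef rational classes
$\alpha_1$ and $\alpha_2$ on the bases of the two caps;
\item $\omega(t)$ is ample for some $t$ in one of the open intervals
$(t_r,t_{r+1})$.
\end{enumerate}
It is \emph{nondegenerate} if the $t_i$ are distinct, the $\alpha_i$ are ample,
and $\omega(t)$ is ample for $0<t<T$.
\end{defi}

\begin{theorem}\label{structure}
Every two-component degeneration with abelian $D$ comes from a chain which has
a path. Namely, $Y_1$ is the successive blow-up of $V_1$ along
$C_1,\dots,C_r$, and $Y_2$ is that of $V_2$ along $C_s,\dots,C_{r+1}$. We have
\begin{equation}\label{hodge}
\begin{aligned}
h^{1,1}(X)&=\rho(V_1)+\rho(V_2)+s-k-1,\\
e(X)&=e(V_1)+e(V_2)-\textstyle\sum_iC_i^2.
\end{aligned}
\end{equation}
\end{theorem}
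\begin{proof}
Let $L$ be ample on $X_0$. Run the minimal model program on $Y_i$ with scaling
of $L|_{Y_i}$ (\cite{BCHM}). That is, increase $u$ as long as $L+uK=L-uD$ is
nef, contract a $K$-negative extremal ray on which this class vanishes, and
continue with its push-forward. By Lemma \ref{blowdown}, each birational step
is the inverse of the blow-up of a smooth curve in $D$. As $K=-D$ is never nef,
we end with a cap and a nef class pulled back from its base.

The restrictions of the classes $L-uD$ to $D$ form a polygonal path starting at
$L|_D$. Its derivative is the negative of the current normal class of $D$. By
d-semistability, the paths of $Y_1$ and $Y_2$ start in opposite directions.
Together they form the required path. Formula \eqref{hodge} follows from
\eqref{lee} and $e(C_i)=-C_i^2$.
\end{proof}

\begin{theorem}\label{construct}
Suppose that a chain has a nondegenerate path. Let $Y_1$ be the successive
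blow-up of $V_1$ along $C_1,\dots,C_s$. Then $X_0=Y_1\cup_DV_2$ is the central
fiber of a two-component degeneration of a Calabi--Yau 3-fold $X$. The path
defines an ample rational class $H$ on $X$, which is integral if the $\alpha_i$
and the $t_i$ are. We have
\begin{align*}
H^3&=3\int_0^T\omega(t)^2\,dt,\\
H\cdot c_2(X)&=\pi_1^*\alpha_1\cdot c_2(V_1)+\pi_2^*\alpha_2\cdot c_2(V_2)
+\sum_{i=1}^s\omega(t_i)\cdot C_i.
\end{align*}
All of this remains true if the $\pi_i$ are not extremal, provided that
$-K_{V_i}$ is $\pi_i$-ample.
\end{theorem}
\begin{proof}
Put $L_0=\pi_1^*\alpha_1$. On the $i$-th blow-up of $V_1$, define
$L_t=L_{t_i}+(t-t_i)D$ for $t\in[t_i,t_{i+1}]$, where $L_{t_i}$ is pulled back
from the previous stage. Then $L_t|_D=\omega(t)$.

We show by induction that $L_t$ is ample if $t_i<t\le t_{i+1}$ and $t<T$. The
class $L_{t_i}+uD$ is ample for small $u>0$, because $D$ is ample relative to
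the previous stage (relative to the base, if $i=0$). For $u\ge0$ it is
non-negative on the curves not contained in $D$, so it is nef whenever its
restriction to $D$ is. This holds for $u$ slightly larger than $t-t_i$, and the
assertion follows by convexity.

Likewise $L_t'=\pi_2^*\alpha_2+(T-t)D$ is ample on $V_2$ for $t_s<t<T$. The map
$\Pic^0(Y_1)\times\Pic^0(V_2)\to\Pic^0(D)$ is surjective. Hence a multiple of
$(L_t,L_t')$ is the class of an ample line bundle on $X_0$. The dualizing sheaf
of $X_0$ is trivial on both components and $D$ is connected, so it is trivial.
Now apply Lemma \ref{basic} and Theorem \ref{smoothing}.

Changing $t$ changes $(L_t,L'_t)$ by a multiple of $(D,-D)$, which vanishes on
the generic fiber. So $H$ is represented by $(L_T,\pi_2^*\alpha_2)$, which
gives the integrality. Both $H^3$ and $H\cdot c_2$ are sums of the
corresponding numbers on the two components
(\cite[Propositions 3.1, 6.2 and 6.4]{Le1}). We have
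$\frac{d}{dt}L_t^3=3\omega(t)^2$. On each abelian pair
$D\cdot c_2=24\chi(\OO)=0$, and blowing up $C_i$ increases $L_{t_i}\cdot c_2$
by $\omega(t_i)\cdot C_i$. The formulas follow.
\end{proof}

\section{Bounds for the Hodge numbers}\label{bounds}

We now prove Theorem \ref{main}. Take a chain and a path as in Theorem
\ref{structure}, and let $G_i,\Gamma_i,B_i,d_i$ be given by Lemma \ref{cap}.
That lemma and \eqref{hodge} already show that $e(X)\le0$.

Put $n=F_1\cdot F_2\ge1$. We write a class $C$ on $D$ as $(p,q,w)$, where
$p=C\cdot F_2$, $q=C\cdot F_1$, and $w$ is the projection of $C$ to
$\langle F_1,F_2\rangle^\perp$. On this space we use the Euclidean product
$\langle w,w'\rangle=-\frac n2\,w\cdot w'$. Then
\[
n\,C\cdot C'=pq'+p'q-2\langle w,w'\rangle .
\]
A nef class has $p,q\ge0$ and $\sigma:=pq-|w|^2\ge C^2/2\ge0$. Thus
\[
G_1=(g_1^2,1,g_1u_1),\qquad G_2=(1,g_2^2,g_2u_2)
\]
with $g_i\ge0$. Here $u_i$ is a unit vector if $g_i>0$, and we take $u_i=0$ if
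$g_i=0$. Write
\[
B_1=(\beta_1,d_1,w_1),\qquad B_2=(d_2,\beta_2,w_2),\qquad
z_i=\langle w_i,u_i\rangle,\qquad\gamma=g_1g_2 .
\]
The equation $B_i\cdot G_i=0$ reads
\begin{equation}\label{beta}
\beta_i=2g_iz_i-d_ig_i^2 .
\end{equation}

We call the nef classes $\Gamma_1,C_1,\dots,C_s,\Gamma_2$ the \emph{steps}.
They are the successive differences of the sequence
$B_1,N_0,\dots,N_s,-B_2$. Sums without an index are taken over all the steps.
For example,
\begin{equation}\label{sums}
\sum p=\beta_1+d_2,\qquad\sum q=d_1+\beta_2 .
\end{equation}
Finally write
\[
\omega(0)=a_1F_1+b_1G_1,\qquad\omega(T)=a_2F_2+b_2G_2,\qquad a_i,b_i\ge0 .
\]
Projectivity enters through the following lemma.

\begin{lem}\label{key}
We have $\gamma\le1$ and $\sum|w|\ge z_1+z_2$. If $\gamma=1$, then
$\omega\cdot G_1$ and $\omega\cdot G_2$ are constant.
\end{lem}
\begin{proof}
Since $B_1-N_i$ is nef, $N_i\cdot G_1\le0$. So $\omega\cdot G_1$ does not
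increase along the path, and similarly $\omega\cdot G_2$ does not decrease. The
path contains an ample class, so $a_1,a_2>0$. Moreover
\[
a_1\ge\omega(T)\cdot G_1\ge a_2g_1^2,\qquad
a_2\ge\omega(0)\cdot G_2\ge a_1g_2^2 .
\]
Hence $\gamma\le1$, and if $\gamma=1$ these are all equalities.

Let $v$ be the $w$-coordinate of any $N_i$. By the triangle inequality,
\[
\sum|w|\ge|w_1-v|+|w_2+v|\ge\langle w_1-v,u_1\rangle+\langle w_2+v,u_2\rangle
=z_1+z_2+\langle v,u_2-u_1\rangle .
\]
The mean value of $v$ along the path is $(b_2g_2u_2-b_1g_1u_1)/T$. Its product
with $u_2-u_1$ is non-negative. So averaging proves the inequality.
\end{proof}

For a del Pezzo cap write $\Gamma_i=j_iF_i$ and $\kappa_i=\kappa(d_i)$. For a
conic cap put $j_i=\kappa_i=0$. By Lemma \ref{cap} and \eqref{hodge},
\begin{equation}\label{euler}
h^{1,2}(X)-h^{1,1}(X)=-e(X)/2\le\kappa_1j_1+\kappa_2j_2+2\sum\sigma .
\end{equation}
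Since $\rho(V_i)+d_i\le11$ and $k\ge2$, we also have
\begin{equation}\label{enough}
s\le d_1+d_2\quad\Longrightarrow\quad h^{1,1}(X)\le19 .
\end{equation}
By symmetry we assume $g_1\le g_2$. There are three cases.

\subsection*{Case 1: $\gamma=1$}
By Lemma \ref{key}, $N_r\cdot G_1=N_r\cdot G_2=0$. Hence the steps before $N_r$
are multiples of $G_1$, and those after it are multiples of $G_2$. So
$j_1=j_2=0$ and $\sum\sigma=0$, which gives $e(X)=0$.

The class $\theta=g_2F_2-g_1F_1$ is orthogonal to $G_1$ and $G_2$, and hence to
all the steps. Therefore
\[
T\,N_r\cdot\theta=(\omega(T)-\omega(0))\cdot\theta=-n(a_2g_1+a_1g_2)<0 .
\]
Also each $C_i$ has $g_1q=g_2p$, and this number is at least $g_2$. Adding
$g_1q$ over the steps before $N_r$ and $g_2p$ over the others, we get
\[
sg_2\le g_1(d_1-N_r\cdot F_1)+g_2(d_2+N_r\cdot F_2)<g_1d_1+g_2d_2 .
\]
So $s\le d_1+d_2$, and $h^{1,2}(X)=h^{1,1}(X)\le19$.

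\subsection*{Case 2: $\gamma<1$ and $g_1\ge1/2$}
To each step attach the number $\lambda=g_1q+g_2p-2\gamma|w|$. From
\eqref{beta}, \eqref{sums} and Lemma \ref{key},
\[
\sum\lambda\le\Lambda:=(1-\gamma)(g_1d_1+g_2d_2).
\]
Note that $(1-\gamma)g_2=\gamma(1-\gamma)/g_1\le1/(4g_1)\le g_1$. In particular
\begin{equation}\label{aux}
(1-\gamma)(g_1+g_2)\le2g_1 .
\end{equation}

We have $g_1q+g_2p\ge2\sqrt{\gamma(\sigma+|w|^2)}$. This yields two estimates,
the second by the Cauchy--Schwarz inequality:
\[
\lambda\ge(1-\sqrt\gamma)(g_1q+g_2p),\qquad
\lambda\ge2\sqrt{\gamma(1-\gamma)\sigma}.
\]
Every curve $C_i$ has $\lambda\ge\frac12(1-\gamma)(g_1+g_2)$. If $p,q\ge1$,
this follows from the first estimate. Otherwise $w=0$ and $\lambda\ge g_1$, and
it follows from \eqref{aux}. So $s\le2\max(d_1,d_2)$. Here $k\ge3$, because
$G_1\notin\langle F_1,F_2\rangle$. If some $d_i$ is $9$, then
$h^{1,1}(X)\le5+18-4=19$. Otherwise $h^{1,1}(X)\le6+16-4=18$.

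Now we estimate \eqref{euler}. If $\Lambda=0$, all the steps vanish and
$e(X)=0$. Let $\Lambda>0$. By the second estimate and \eqref{aux}, every step
has
\[
\sigma\le\frac{\lambda}{\Lambda}\cdot\frac{\Lambda^2}{4\gamma(1-\gamma)}
\le\frac{\lambda}{\Lambda}\cdot\frac{81(1-\gamma)(g_1+g_2)^2}{4\gamma}
\le81\,\frac\lambda\Lambda .
\]
Suppose that $V_1$ is a del Pezzo cap. Then the step $\Gamma_1$ has $\sigma=0$
and $\lambda\ge g_2j_1$. Since $\gamma\ge\frac14$, we have
$\Lambda/g_2\le d_1+\frac{27}4$. By the table of $\kappa$,
\[
\kappa_1j_1\le\kappa(d_1)\Bigl(d_1+\frac{27}4\Bigr)\frac\lambda\Lambda
\le233\,\frac\lambda\Lambda .
\]
The same holds for $V_2$, because $(1-\gamma)g_2\le g_1$ gives
$\Lambda/g_1\le d_2+\frac{27}4$. So each step contributes at most
$233\lambda/\Lambda$ to \eqref{euler}. We conclude that $-e(X)/2\le233$ and
$h^{1,2}(X)\le252$.

\subsection*{Case 3: $\gamma<1$ and $g_1<1/2$}
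If $V_1$ is a conic cap, then $4g_1^2$ is an integer, so $g_1=0$. If it is a
del Pezzo cap, then $B_1\equiv d_1G_1$. In both cases $z_1=d_1g_1$ and
$\beta_1=d_1g_1^2$. To each step attach
\[
q'=q+g_2^2p-2g_2|w|\ge(\sqrt q-g_2\sqrt p)^2\ge0 .
\]
Then $pq'=\sigma+(|w|-g_2p)^2\ge\sigma$. From \eqref{beta}, \eqref{sums} and
Lemma \ref{key},
\[
\sum p=P:=d_2+d_1g_1^2,\qquad\sum q'\le Q:=d_1(1-\gamma)^2 .
\]
Every curve $C_i$ has either $p\ge1$, or $p=0$ and $q'=q\ge1$. Since
$(1-\gamma)^2\le1-g_1^2$, we get
\[
s\le P+Q\le d_1+d_2 .
\]
So $h^{1,1}(X)\le19$ by \eqref{enough}.

For del Pezzo caps, $\Gamma_1$ has $p\ge j_1$, $\Gamma_2$ has $q'\ge j_2$, and
both have $\sigma=0$. Hence $j_1\le P$, $j_2\le Q$ and
\begin{equation}\label{bilinear}
-e(X)/2\le\kappa_1j_1+\kappa_2j_2+2(P-j_1)(Q-j_2).
\end{equation}
The right-hand side is affine in each $j_i$. So it is at most the larger of
$2PQ$ and $\kappa_1P+\kappa_2Q$. The first number is at most $162$, and
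\[
\kappa_1P+\kappa_2Q\le\kappa_1(d_2+d_1/4)+\kappa_2d_1 .
\]
If $d_i=1$, then $j_i$ is an integer and $G_i$ is integral. In particular
$d_1=1$ forces $g_1=0$. The table of $\kappa$ now gives the following bounds
for $\kappa_1P+\kappa_2Q$:
\[
\begin{array}{ll}
171&\text{if }d_1\ne1\text{ and }d_2\neq1,\\
30d_2+\kappa_2\le242&\text{if }d_1=1\text{ and }d_2\le8,\\
\kappa_1(1+d_1/4)+30d_1\le246&\text{if }d_2=1\text{ and }d_1\le8 .
\end{array}
\]
In all these cases $-e(X)/2\le246$ and $h^{1,2}(X)\le265$.

It remains to treat $\{d_1,d_2\}=\{1,9\}$. Both caps are then del Pezzo
fibrations. Let $j$ be the integer attached to the one of degree one. If
$d_1=1$, then $(P,Q)=(9,1)$. If $d_2=1$, then $P\le\frac{13}4$ and $Q\le9$. So
$j\le9$, and \eqref{bilinear} gives
\[
-e(X)/2\le30j+\tfrac{13}2(9-j).
\]
For $j\le8$ we again obtain $-e(X)/2\le246$.

Let $j=9$, so that $-e(X)/2\le270$. If $d_1=1$, every $C_i$ has $p=0$, and so
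$s\le Q=1$. If $d_2=1$, then $Q=9$, which forces $g_1=0$ and $P=1$. Every $C_i$
has $q'=0$, and so $s\le P=1$. In either case $h^{1,1}(X)\le2$ by
\eqref{hodge}, and $h^{1,2}(X)\le272$.

\medskip
Together with Section \ref{quick}, this proves Theorem \ref{main}. \qed

\section{A Calabi--Yau 3-fold with Picard number one and large degree}
\label{picard}

We first need a supply of caps.

\begin{lem}\label{sextic}
Let $F$ and $J$ be elliptic curves on an abelian surface $D$ with $F\cdot J=6$.
Then there is a cap $(V,D)$ which is a smooth del Pezzo fibration of degree $6$
over $D/F$, with $A\equiv J$. The lines in its fibers meet $D$ along a
translate of $J$.
\end{lem}
\begin{proof}
Take $F$ and $J$ through the origin. Then $K=F\cap J$ is cyclic of order six
and $D=(F\times J)/K$. The automorphism $(x,y)\mapsto(xy,1/x)$ of the toric del
Pezzo surface $S$ of degree six rotates its hexagon of lines. It preserves
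$d\log x\wedge d\log y$ and each anticanonical curve
\[
x+xy+y+\frac1x+\frac1{xy}+\frac1y=c .
\]
So it acts on the smooth ones by a translation of order six. This pencil is the
modular family for $\Gamma_1(6)$ (\cite{Be}). Hence we may identify $F$, with
its action of $K$, with one of these curves.

Put $V=(S\times J)/K$. The action is free and preserves the logarithmic volume
form, so $V$ is smooth and $D\in|{-}K_V|$. The invariant part of $\Pic(S)$ has
rank one, so $\rho(V)=2$. The remaining assertions are clear on the cover
$S\times J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Let $\tau=\sqrt{-2}$, $E=\C/\Z[\tau]$ and $D=E\times E$. The N\'eron--Severi
group of $D$ consists of the triples $(p,q,w)\in\Z\times\Z\times\Z[\tau]$, with
the product $pq'+p'q-2\operatorname{Re}(w\overline{w'})$. The two factors are
$F_1=(1,0,0)$ and $F_2=(0,1,0)$. Consider the classes
\begin{align*}
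J_1&=(1,6,2+\tau),&J_2&=(6,11,8+\tau),\\
C_1&=(1,3,1+\tau),&C_2&=(6,14,9+\tau).
\end{align*}
The first three are primitive and have square zero, so they are elliptic
curves. The last one is a principal polarization. Its product with every class
is even, so its theta divisor is not a sum of two elliptic curves. Hence it is
a smooth curve of genus two.

We have $J_i\cdot F_i=6$. Let $V_1,V_2$ be the caps given by Lemma
\ref{sextic}. Since $C_1+C_2\equiv J_1+J_2$, we can translate $C_2$ so that
$C_1+C_2\sim A_1+A_2$. This is a chain with
\[
N_0=J_1,\qquad N_1=(0,3,1),\qquad N_2=-J_2 .
\]
It has a path with $(t_0,t_1,t_2,t_3)=(0,1,7,8)$ and vertices
\[
\omega_0=5F_1,\quad\omega_1=(6,6,2+\tau),\quad
\omega_2=(6,24,8+\tau),\quad\omega_3=13F_2 .
\]
We compute
\[
\omega_0\omega_1=30,\quad\omega_1^2=60,\quad\omega_1\omega_2=144,\quad
\omega_2^2=156,\quad\omega_2\omega_3=78,
\]
and $\omega_1C_1=16$, $\omega_2C_2=80$. So the path is nondegenerate. Theorem
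\ref{construct} gives a Calabi--Yau 3-fold $X$ and an integral ample class $H$
with
\begin{align*}
H^3&=(30+60)+6(60+144+156)+(156+78)=2484,\\
H\cdot c_2(X)&=6\cdot5+6\cdot13+16+80=204 .
\end{align*}
The classes $F_1,F_2,N_1,J_1$ are independent, so $k=4$. By \eqref{hodge},
$h^{1,1}(X)=1$ and $e(X)=-2$. Hence $h^{1,2}(X)=2$.

Topologically, $X$ is obtained by removing tubular neighborhoods of $D$ from
$Y_1$ and $V_2$ and gluing along a circle bundle over $D$. A fiber of this
bundle bounds a disk in a fiber of the last exceptional divisor. So $\pi_1(X)$
is the pushout of the two maps $\pi_1(D)\to\pi_1(D/F_i)$. It is trivial,
because $D=F_1\times F_2$. Thus $\Pic(X)\simeq\Z$.

Finally, $C_1\cdot J_1=1$, so some line $\ell$ in a fiber of $V_1$ meets $C_1$.
Its proper transform in $Y_1$ is disjoint from $D$, and so it defines a class
in $H_2(X,\Z)$. The degree of $H$ on this class is
$L_1\cdot\ell=D\cdot\ell=1$. Therefore $H$ generates $\Pic(X)$.
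\end{proof}

\end{document}
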